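\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\pd}{\operatorname{projdim}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\wt}{\widetilde}

\title{Matrix factorisations and the conormal module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $I$ be an ideal of finite projective dimension in a noetherian local ring $R$. Briggs proved, as Vasconcelos had conjectured, that $I$ is generated by a regular sequence whenever $I/I^2$ has finite projective dimension over $R/I$. We give a short proof that uses only elementary homological algebra.

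The main point is that the hypothesis on $I/I^2$ forces every matrix factorisation of a minimal generator of $I$ to become exact modulo $I$. As a result, the generators of $I$ can be factored out one at a time while the projective dimension of $R/I$ stays finite.
\end{abstract}

\maketitle

If an ideal $I$ in a commutative noetherian ring $R$ is locally generated by a regular sequence, then its conormal module $I/I^2$ is projective over $S=R/I$. Ferrand \cite{Fe} and Vasconcelos \cite{V67} proved the converse for ideals of finite projective dimension, and Vasconcelos went on to conjecture that it is enough for $I/I^2$ to have finite projective dimension \cite{V78}. The early results on this problem are collected in Herzog's lectures \cite{He}. Avramov and Herzog settled the graded case in characteristic zero \cite{AHe}, and Briggs settled the general case \cite{Br}.

The purpose of this paper is to give an elementary proof of Briggs' theorem.

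\begin{theorema}\label{main}
Let $I$ be an ideal in a commutative noetherian ring $R$, and set $S=R/I$. If $\pd_R S$ and $\pd_S I/I^2$ are both finite, then $I$ is locally generated by a regular sequence.
\end{theorema}

The same argument gives the sharper local statement \cite[Theorem 3.1]{Br}, on which Briggs bases his result about K\"ahler differentials. This is Theorem \ref{sharp} below.

The proof in \cite{Br} uses a minimal dg algebra model of $R\to S$ to show that every degree $2$ element of the homotopy Lie algebra is radical. It then appeals to a theorem of Avramov and Halperin \cite[Theorem C]{AHa}, which characterises complete intersections by that property. A second proof, due to Briggs and Iyengar \cite{BI}, goes through the cotangent complex and Hochschild cohomology, and it too relies on \cite{AHa}. None of these objects or results is needed here. Beyond standard properties of free resolutions and regular sequences, the one outside input is that a nonzero ideal of finite projective dimension in a local ring contains a non-zero-divisor.

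Our argument rests on a single identity. Suppose that $R$ is local, that $x$ is a minimal generator of $I$, and that $\delta$ is an $n\times n$ matrix with $\delta^2=x\id$. Take a free resolution $F$ of the residue field $k$ over $S$, and lift it to a sequence of matrices $\wt\partial$ over $R$. The total differential of $F\otimes_R R^n$ then lifts to a map whose square is
\[
\wt\partial^{\,2}+x .
\]
Reading this modulo $I^2$ shows that the two terms cancel on homology with coefficients in $I/I^2$. When $I/I^2$ has finite projective dimension, one can apply to this relation a functional $I/I^2\to k$ sending $x$ to $1$. The second term becomes the identity, while the first becomes an operator that lowers degree in $F$, so the homology has to vanish. From this we deduce that $\delta$ is exact modulo $I$. If $x$ is a non-zero-divisor and $\pd_R S$ is finite, it follows that $S$ has finite projective dimension over $R/(x)$, and this is what drives the induction.

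Several of the ideas come from earlier work. Factoring out one generator at a time is Vasconcelos' strategy in the projective case \cite{V67}. Matrix factorisations, and the operators obtained by squaring a lifted differential, are due to Eisenbud \cite{Ei80}. The use of a functional $I/I^2\to k$ that factors through a module of finite projective dimension is taken from \cite[Theorem 2.7]{Br}. The closest work is that of Briggs, Grifo and Pollitz \cite{BGP}. For $R$ regular, they show that radical elements of degree $2$ give hyperplanes containing the cohomological support variety of $S$, and with a theorem of Pollitz \cite{Po} this recovers the result of Avramov and Halperin in that setting. These varieties record the hypersurfaces $R/(x)$ over which $S$ has infinite projective dimension \cite{Jo}. For regular $R$, then, the first step of our induction is essentially what one gets by combining \cite{Br} with \cite{BGP}. The contribution of this paper is the direct argument in Lemma \ref{core}, which bypasses both. We do not treat Briggs' theorem on Koszul homology, or the higher cotangent modules of \cite{BI}.

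\subsection*{Outline}
Section \ref{prelim} sets up the homology functor used in the proof. Section \ref{mf} contains two lemmas on matrix factorisations, the second of which is the heart of the paper. They are combined in Section \ref{conormal} to prove Theorem \ref{main}.

\section{Preliminaries}\label{prelim}

Until the final paragraph, $R$ is a commutative noetherian local ring with maximal ideal $\m$ and residue field $k$, and $S=R/I$ for an ideal $I\subseteq\m$. Unadorned tensor products are taken over $S$. Complexes are graded homologically, and a module is regarded as a complex in degree zero. A square-zero endomorphism is called \emph{exact} if its kernel equals its image.

\subsection{Standard facts}\label{facts}
Besides the comparison theorem for resolutions, the horseshoe lemma and Krull's intersection theorem, we use the following.
\begin{enumerate}
\item\label{nzd} In a noetherian local ring, a nonzero ideal of finite projective dimension contains a non-zero-divisor \cite[Corollary 1.4.7]{BH}.
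\item\label{avoid} An ideal contained in a finite union of ideals, at most two of which are not prime, is contained in one of them \cite[Lemma 3.3]{Ei95}.
\item\label{rel} If $x_1,\dots,x_r$ is a regular sequence and $\sum x_ia_i=0$, then each $a_i$ lies in $(x_1,\dots,x_r)$. This follows from the exactness of the Koszul complex.
\item\label{lift} If $F$ is a bounded below complex of projective modules and $X\to Y$ is a surjective quasi-isomorphism, then any chain map $F\to Y$ lifts to a chain map $F\to X$ of the same degree.
\end{enumerate}

\subsection{The homology attached to a matrix}\label{hdef}
Let $G$ be a finitely generated free $R$-module, and let $\delta$ be an endomorphism of $G$ with $\delta^2(G)\subseteq IG$. Given a complex $X$ of $S$-modules, we equip the direct sum $X\otimes_RG=\bigoplus_i X_i\otimes_RG$ with the endomorphism
\begin{equation}\label{D}
D(a\otimes g)=\partial a\otimes g+(-1)^i a\otimes\delta g\qquad\text{for }a\in X_i .
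\end{equation}
This is the tensor product of a complex with a differential module, as in \cite{ABI}. The mixed terms in $D^2$ cancel, so $D^2=\partial^2\otimes1+1\otimes\delta^2=0$, and we can form the ungraded $S$-module
\[
h(X)=\ker D/\im D .
\]
In particular, $h(S)=0$ means that $\delta$ is exact on $G/IG$.

A chain map $f$ of even degree induces a map $h(f)$, since $f\otimes 1$ commutes with $D$. Homotopic maps induce the same map, since
\[
D(s\otimes1)+(s\otimes1)D=(\partial s+s\partial)\otimes1
\]
for any $s$ of odd degree. As $G$ is free, a short exact sequence of complexes $0\to X'\to X\to X''\to0$ induces a periodic exact sequence
\[
\cdots\to h(X')\to h(X)\to h(X'')\to h(X')\to\cdots .
\]

The functor $h$ does not preserve quasi-isomorphisms in general. It does preserve the following ones, and this is how the hypothesis on the conormal module will enter.

\begin{lemma}\label{bounded}
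Let $P\to L$ be a bounded projective resolution of an $S$-module $L$, and let $F$ be a complex of free $S$-modules. The induced map $\varepsilon\colon P\otimes F\to L\otimes F$ is a surjective quasi-isomorphism, and $h(\varepsilon)$ is bijective.
\end{lemma}

\begin{proof}
The kernel $Z$ of the surjection $P\to L$ is a bounded exact complex. Its soft truncations give it a finite filtration with subquotients of the form $0\to Y\xrightarrow{\cong}Y'\to0$. Since $F$ consists of free modules, $\ker\varepsilon=Z\otimes F$ inherits a finite filtration with contractible subquotients. Hence $Z\otimes F$ is exact and $h(Z\otimes F)=0$. Both claims follow from the long exact sequences.
\end{proof}

The next lemma is a form of the principle that the residue field detects exactness; compare \cite{FI}.

\begin{lemma}\label{detect}
If $h(F)=0$ for some free resolution $F$ of $k$ over $S$, then $\delta$ is exact on $G/IG$.
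\end{lemma}

\begin{proof}
By the horseshoe lemma and induction on length, every $S$-module of finite length has a free resolution on which $h$ vanishes. The projection $S\to S/\m^jS$ factors through such a resolution of $S/\m^jS$, so $h(S)\to h(S/\m^jS)$ is zero. Writing $U=G/IG$, this says that the kernel of $\delta$ on $U$ lies in $\delta U+\m^jU$ for every $j$. By Krull's intersection theorem, applied to $U/\delta U$, it lies in $\delta U$.
\end{proof}

\section{Exactness of matrix factorisations}\label{mf}

By a \emph{matrix factorisation} of a ring element $x$ we mean a square matrix $\delta$ with $\delta^2=x\id$. The first lemma says that these detect finite projective dimension. It combines Eisenbud's construction \cite{Ei80} with a simple case of the self-extension criterion of Avramov and Buchweitz \cite[Theorem 4.2]{AB}, and we include a direct proof.

\begin{lemma}\label{hyper}
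Let $x$ be a non-zero-divisor in the maximal ideal of a noetherian local ring $Q$, and let $M$ be a finitely generated $Q/(x)$-module with $\pd_QM<\infty$. If every $n\times n$ matrix factorisation of $x$ over $Q$ is exact on $M^n$, for every $n$, then $\pd_{Q/(x)}M<\infty$.
\end{lemma}

\begin{proof}
Set $\overline Q=Q/(x)$ and $C_0=M$, and choose exact sequences
\begin{equation}\label{syz}
0\to C_{i+1}\to\overline Q^{\,b_i}\to C_i\to0\qquad\text{for }i\geq0 .
\end{equation}
Since $\pd_Q\overline Q=1$, we have $\pd_QC_{i+1}\leq\max\{1,\pd_QC_i-1\}$. So one of these syzygies, call it $C$, has a resolution
\[
0\to G_1\xrightarrow{\ \varphi\ }G_0\xrightarrow{\ \pi\ }C\to0
\]
by finitely generated free $Q$-modules. Since $xC=0$ there is a map $\psi\colon G_0\to G_1$ with $\varphi\psi=x\id$, and then $\psi\varphi=x\id$ because $\varphi$ is injective. Thus $\delta=\left(\begin{smallmatrix}0&\varphi\\ \psi&0\end{smallmatrix}\right)$ is a matrix factorisation of $x$ on $G=G_0\oplus G_1$.

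For a $\overline Q$-module $Y$, consider the square-zero endomorphism $f\mapsto f\delta$ of $\Hom_Q(G,Y)$. It is exact for $Y=M$, by the hypothesis applied to the transpose of $\delta$. It is also exact for $Y=\overline Q$: if $f,g\colon G\to Q$ satisfy $f\delta=xg$, then $xf=xg\delta$, so $f=g\delta$. By \eqref{syz} and induction it is exact for every $C_i$, and in particular for $C$.

Now $\pi\varphi=0$, so exactness provides a map $\rho\colon G_1\to C$ with $\pi=\rho\psi$. The maps $\psi$ and $\rho$ induce maps
\[
C=G_0/\varphi(G_1)\longrightarrow G_1/xG_1\longrightarrow C
\]
whose composite is the identity. Therefore the syzygy $C$ is projective over $\overline Q$.
\end{proof}

To prove that matrix factorisations are exact we use the following operator.

\begin{construction}\label{constr}
Let $L$ be an $S$-module and $\alpha\colon I\to L$ an $R$-linear map; equivalently, an $S$-linear map $I/I^2\to L$. Let $F$ be a free resolution of $k$ over $S$. Lift $F$ to a graded free $R$-module $\wt F$, and lift its differential to an $R$-linear map $\wt\partial$ of degree $-1$. Since $I\wt F\cong I\otimes_R\wt F$, there is a well-defined map
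\[
\wt\alpha\colon I\wt F\to L\otimes F,\qquad ya\mapsto\alpha(y)\otimes\overline a\qquad\text{for }y\in I,\ a\in\wt F,
\]
and it satisfies $\wt\alpha\wt\partial=(1\otimes\partial)\wt\alpha$. The image of $\wt\partial^{\,2}$ lies in $I\wt F$, and $I$ annihilates $L\otimes F$, so we may define
\[
t\colon F\to L\otimes F,\qquad t(\overline a)=\wt\alpha(\wt\partial^{\,2}a).
\]
This is a chain map of degree $-2$, because $\wt\partial$ commutes with its own square. Each $y$ in $I$ also gives a chain map of degree $0$,
\[
\iota_y\colon F\to L\otimes F,\qquad \iota_y(a)=\alpha(y)\otimes a .
\]
\end{construction}

For $L=I/I^2$ the map $t$ is the familiar obstruction to lifting a complex to $R/I^2$; compare \cite[Chapter IV]{Il}. When $I$ is generated by a regular sequence, its components are Eisenbud's operators \cite{Ei80}.

Here is the main lemma. The case $r=0$ contains the whole idea. The extra terms allow for matrix factorisations over $R/(x_1,\dots,x_r)$.

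\begin{lemma}\label{core}
Let $L$ be an $S$-module of finite projective dimension, and let $\alpha\colon I\to L$ and $z\colon L\to k$ be $R$-linear maps. Let $x,x_1,\dots,x_r$ be elements of $I$ with $z\alpha(x)=1$ and $z\alpha(x_i)=0$ for all $i$. Suppose that $\delta,\theta_1,\dots,\theta_r$ are endomorphisms of a finitely generated free $R$-module $G$, that each $\theta_i$ commutes with $\delta$ modulo $I$, and that
\[
\delta^2=x\id+x_1\theta_1+\dots+x_r\theta_r .
\]
Then $\delta$ is exact on $G/IG$.
\end{lemma}

\begin{proof}
We use the notation of \ref{hdef} and Construction \ref{constr}. By Lemma \ref{detect} it suffices to show that $h(F)=0$. Let $u$ be a cycle in $F\otimes_RG$. The elements $u_i=(1\otimes\theta_i)u$ are cycles as well, since $\theta_i$ commutes with $\delta$ modulo $I$.

Formula \eqref{D}, with $\wt\partial$ in place of $\partial$, defines an endomorphism $\wt D$ of $\wt F\otimes_RG$ lifting $D$, and
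\[
\wt D^2=\wt\partial^{\,2}\otimes1+x\id+\sum_i x_i(1\otimes\theta_i).
\]
Lift $u$ to an element $\wt u$ of $\wt F\otimes_RG$. As $u$ is a cycle, $\wt D\wt u$ lies in $I\wt F\otimes_RG$, so we can form the element $v=(\wt\alpha\otimes1)(\wt D\wt u)$ of $(L\otimes F)\otimes_RG$. Its boundary is
\[
Dv=(\wt\alpha\otimes1)(\wt D^2\wt u)=(t\otimes1)u+(\iota_x\otimes1)u+\sum_i(\iota_{x_i}\otimes1)u_i .
\]
Hence in $h(L\otimes F)$ we have
\begin{equation}\label{relation}
h(t)[u]+h(\iota_x)[u]+\sum_ih(\iota_{x_i})[u_i]=0 .
\end{equation}

Next we use $z$ to carry this relation back to $h(F)$. Choose a bounded projective resolution $P\to L$, and let $\varepsilon\colon P\otimes F\to L\otimes F$ be as in Lemma \ref{bounded}. By \ref{facts}(\ref{lift}), the maps $t$ and $\iota_y$ lift along $\varepsilon$ to chain maps $t'$ and $\iota'_y$ from $F$ to $P\otimes F$. Since $h(\varepsilon)$ is injective, \eqref{relation} remains true in $h(P\otimes F)$ with $t'$ and $\iota'_y$ in place of $t$ and $\iota_y$.

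By the comparison theorem there is a chain map $\mu\colon P\otimes F\to F$ that induces the map $z\otimes k\colon L\otimes k\to k$ on zeroth homology. The endomorphism $\mu\iota'_y$ of $F$ lifts multiplication by $z\alpha(y)$ on $k$. So $\mu\iota'_x$ is homotopic to the identity, and each $\mu\iota'_{x_i}$ is null-homotopic. Applying $h(\mu)$ to the lifted relation, and writing $\tau=\mu t'$, we obtain
\[
[u]=-h(\tau)[u].
\]
It follows that $[u]=(-1)^j[(\tau^j\otimes1)u]$ for every $j$. But $\tau\colon F\to F$ has degree $-2$, the complex $F$ is zero in negative degrees, and $u$ has only finitely many nonzero components. Thus $(\tau^j\otimes1)u=0$ for large $j$, and $[u]=0$.
\end{proof}

\section{The conormal module}\label{conormal}

We can now prove the local theorem, in the form given in \cite[Theorem 3.1]{Br}.

\begin{theorem}\label{sharp}
Assume that $\pd_RS$ is finite. If there is an $S$-module $L$ of finite projective dimension and a homomorphism $\alpha\colon I/I^2\to L$ for which $\alpha\otimes k$ is injective, then $I$ is generated by a regular sequence.
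\end{theorem}

\begin{proof}
Consider the regular sequences $x_1,\dots,x_r$ in $I$ that are linearly independent in $I/\m I$, and for which $S$ has finite projective dimension over $R/(x_1,\dots,x_r)$. The empty sequence is one of them, and their lengths are bounded by $\dim_kI/\m I$. Choose one of maximal length, and set $J=(x_1,\dots,x_r)$ and $Q=R/J$. We claim that $J=I$.

Suppose not. Then $I/J$ is a nonzero ideal of finite projective dimension in $Q$, so by \ref{facts}(\ref{nzd}) the ideal $I$ lies in no associated prime of the $R$-module $Q$. By Nakayama's lemma $I$ does not lie in $J+\m I$ either. Hence \ref{facts}(\ref{avoid}) provides an element $x$ of $I$, outside $J+\m I$, that is a non-zero-divisor on $Q$. The sequence $x_1,\dots,x_r,x$ is regular and linearly independent in $I/\m I$. Since $\alpha\otimes k$ is injective, there is a homomorphism $z\colon L\to k$ with $z\alpha(x)=1$ and $z\alpha(x_i)=0$ for all $i$.

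Take any $n\times n$ matrix factorisation of $x$ over $Q$, and lift it to a matrix $\delta$ over $R$. Then
\[
\delta^2=x\id+x_1\theta_1+\dots+x_r\theta_r
\]
for some matrices $\theta_i$ over $R$. Since $\delta$ commutes with $\delta^2$, we have
\[
\sum_i x_i(\delta\theta_i-\theta_i\delta)=0 .
\]
By \ref{facts}(\ref{rel}), the entries of each $\delta\theta_i-\theta_i\delta$ lie in $J\subseteq I$. So Lemma \ref{core} applies, and $\delta$ is exact on $S^n$.

Lemma \ref{hyper} now shows that $S$ has finite projective dimension over $Q/(x)=R/(x_1,\dots,x_r,x)$. This contradicts the maximality of $r$, so $J=I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\p$ be a prime ideal containing $I$. Both projective dimensions remain finite after localising at $\p$. Theorem \ref{sharp}, applied to $R_\p$ with $\alpha$ the identity map of $I_\p/I_\p^2$, shows that $I_\p$ is generated by a regular sequence.
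\end{proof}

\end{document}
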